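\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newenvironment{proof}{\par \noindent {\bf Proof}.\ }{\hfill$\Box$ \par
\vspace{11pt}}

\begin{document}

\title{{\bf Covering perfect graphs with partial orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $c(G)$ and $p(G)$ be the least numbers of comparability graphs
  that respectively cover and partition the edges of a graph $G$.  For
  the intersection graph $G_n$ of all intervals with endpoints in
  $\{1,\ldots,n\}$, Gy\'arf\'as, Marits and T\'oth placed both numbers
  between $\Omega(\log\log n)$ and $O((\log\log n)^2)$.  We close this
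  gap and find the leading constant: both are equal to
  $\log_3\log_2 n+O(\log\log\log n)$.  The same formula gives the
  maximum over all chordal graphs on $n$ vertices, while the maximum
  over chordal graphs with clique number $\omega$ is
  $\log_3\omega+O(\log\log\omega)$.

  We also show that the maximum of either invariant over all perfect
  graphs on $n$ vertices is $\Theta(\log n)$.  This is exponentially
  larger than the lower bound given by interval graphs.
\end{abstract}

\section{Introduction}

A strict partial order on a set $V$ defines a graph on $V$, its {\em
comparability graph}, whose edges are the comparable pairs.  Few graphs
arise from a single order, but every graph arises from several.  An
{\em order covering} of a graph $G$ is a list $<_1,\ldots,<_t$ of
strict partial orders on $V(G)$ such that two vertices are adjacent
exactly when they are comparable in at least one order of the list.  We
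write $c(G)$ for the least size $t$ of an order covering, and $p(G)$
for the least size of one in which every edge is comparable in exactly
one order.  Thus $c(G)\le p(G)$, and neither invariant increases when
a vertex is deleted.

Comparability graphs are perfect, and Gy\'arf\'as, Marits and T\'oth
\cite{GMT24} asked how many of them are needed to partition a perfect
graph.  They showed that two suffice for almost all perfect graphs, but
that no constant suffices for interval graphs.  Let $G_n$ be the graph
whose vertices are the intervals $[a,b]$ with integers
$1\le a<b\le n$, two intervals being adjacent when they meet.

\begin{theorem}[\cite{GMT24}]\label{th:gmt}
  The number $p(G_n)$ is $\Omega(\log\log n)$ and
  $O((\log\log n)^2)$.
\end{theorem}

Bipartite graphs are comparability graphs, so a result of Harary, Hsu
and Miller \cite{HHM77} gives $p(G)\le\lceil\log_2\chi(G)\rceil$ for
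every $G$.  For perfect graphs on $n$ vertices, this leaves the worst
case anywhere between order $\log\log n$ and order $\log n$.  A
logarithmic lower bound is known for word-representable graphs
\cite{KSS25}, but these need not be perfect.  For coverings of $G_n$,
the bound $c(G_n)\le(1+o(1))\log_2\log_2 n$ follows from the work of
F\"uredi, Hajnal, R\"odl and Trotter \cite{FHRT92} on the dimension of
interval orders, since the incomparability graph of a poset of
dimension $d$ is a union of $d-1$ permutation graphs.  Covering numbers
for related classes are studied in \cite{KM26,Mar24}.

We close both gaps.  For intervals the right base of the logarithm
turns out to be three: we will prove that
$$\log_3\log_2 n-O(\log\log\log n)\ \le\ c(G_n)\ \le\ p(G_n)\ \le\
\log_3\log_2 n+O(\log\log\log n).$$
The upper bound holds for every chordal graph on $n$ vertices.  We will
also prove that the largest values of $c$ and $p$ on chordal graphs
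with clique number $\omega$ are $\log_3\omega+O(\log\log\omega)$, and
that their largest values on perfect graphs with $n$ vertices lie
between
$$\tfrac18\log_2 n-2\qquad\mbox{and}\qquad\tfrac12\log_2 n+3.$$

Our method is adapted from the one that Esperet, Gimbel and King
\cite{EGK10} used to cover line graphs with equivalence relations.
Given $t$ orientations of a graph, they label each incidence with the
set of orientations in which the edge leaves the vertex, and then
color the vertices according to the labels that occur around them.  The
number of colors is doubly exponential in $t$, and a lexicographic
construction shows that this is best possible.  The argument is related
to the classical colorings of shift graphs and line digraphs
\cite{EH68,PR81}.  In a partial order, a vertex can have neighbors
above it, below it, both, or neither, so a direct translation has four
labels per order.  Our main task is to show that in a chordal graph
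exactly three of them count.

Section~\ref{sec:upper} contains the upper bounds.  In
Section~\ref{sec:lower} we introduce profiles, which play the role of
the labels, and use them to prove the lower bounds for chordal graphs
and interval graphs.  In Section~\ref{sec:perfect} we apply profiles to
a construction of Suk and Tomon \cite{ST21} to obtain the lower bound
for perfect graphs.

\section{Covering edges with words}\label{sec:upper}

All of our partitions come from giving each vertex a word, and
assigning each edge to a position in which the words of its endpoints
differ.  With two letters this is the argument of \cite{HHM77}.

\begin{observation}\label{obs:binary}
  If $V(G)$ is partitioned into $s$ classes, each inducing a
  comparability graph, then $p(G)\le\lceil\log_2 s\rceil+1$.
\end{observation}

Indeed, the edges inside the classes form one comparability graph.
Give the classes distinct binary words of length
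$\lceil\log_2 s\rceil$, and assign each remaining edge to the first
position in which its two words differ.  Each position receives a
bipartite graph.

\begin{corollary}\label{cor:perfectupper}
  Every perfect graph $G$ on $n$ vertices has
  $p(G)\le\frac12\log_2 n+3$.
\end{corollary}

\begin{proof}
  Remove cliques with at least $\sqrt n$ vertices for as long as
  possible.  At most $\sqrt n$ cliques are removed.  What remains is
  perfect and has clique number less than $\sqrt n$, so it splits into
  fewer than $\sqrt n$ stable sets.  Now apply
  Observation~\ref{obs:binary} with $s\le2\sqrt n$.
\end{proof}

Chordal graphs leave room for a third letter.  We use two standard
facts about them.  First, a graph is chordal exactly when its vertices
can be ordered so that the earlier neighbors of each vertex form a
clique \cite{FG65}.  Coloring greedily in this order uses only
$\omega(G)$ colors.  Second, every chordal graph on $n$ vertices has a
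clique whose removal leaves no component with more than $n/2$ vertices
\cite{GRE84}.

From now on our words are over the alphabet $\{-,0,+\}$, ordered by
$-<0<+$.  Two words {\em clash} in position $i$ if one has a $+$ and
the other has a $-$ in that position.

\begin{proposition}\label{prop:ternary}
  Let $G$ be chordal, and give each vertex $v$ a word
  $w(v)\in\{-,0,+\}^t$, all the words having the same number of zeros.
  Then the edges $uv$ with $w(u)\ne w(v)$ can be partitioned into $t$
  comparability graphs.
\end{proposition}

\begin{proof}
  Order the vertices so that the earlier neighbors of each vertex form
  a clique.  Consider an edge $uv$ with $w(u)\ne w(v)$, where $u$ is
  earlier than $v$.  We assign it to a position as follows.
  \begin{enumerate}
  \item[(a)] If $w(u)$ and $w(v)$ clash, take the first position in
    which they clash.
  \item[(b)] Otherwise, take the first position $i$ with $w_i(v)=0$
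    and $w_i(u)\ne0$.
  \end{enumerate}
  Such a position exists in case (b): two distinct words that do not
  clash have different sets of zeros, and these sets have the same
  size.  Let $F_i$ consist of the edges assigned to position $i$, each
  directed from the endpoint with the smaller $i$th letter to the
  endpoint with the larger one.  We show that $F_i$ is transitive.

  Let $x,v,y$ be a directed path in $F_i$.  The $i$th letters of $x$,
  $v$ and $y$ are then $-$, $0$ and $+$.  Both edges were therefore
  assigned by rule (b), with $v$ as the later endpoint.  Hence $x$ and
  $y$ are earlier neighbors of $v$, so they are adjacent, and their
  words clash in position $i$.

  Take $j<i$.  If $w_j(v)=0$, then $w_j(x)=w_j(y)=0$, because rule (b)
  takes the first available position.  If $w_j(v)\ne0$, then $w_j(x)$
  and $w_j(y)$ both lie in $\{0,w_j(v)\}$, because neither word clashes
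  with $w(v)$.  In both cases $w(x)$ and $w(y)$ do not clash in
  position $j$.  So rule (a) puts $xy$ in $F_i$, where it is directed
  from $x$ to $y$.
\end{proof}

Fixing the number of zeros costs little.  In a uniformly random word of
length $t$ this number has mean $t/3$ and variance $2t/9$.  By
Chebyshev's inequality it is within $\sqrt t$ of its mean with
probability at least $3/4$, and at most $3\sqrt t$ integers lie in that
range.  So there are at least $3^t/(4\sqrt t)$ words with the same
number of zeros.  Let $\tau(s)$ be the least $t\ge1$ with
$3^t/(4\sqrt t)\ge s$.  Then
$$\tau(s)=\log_3 s+\tfrac12\log_3\log_2 s+O(1)\qquad(s\ge2).$$

\begin{theorem}\label{th:chordalupper}
  If $G$ is a chordal graph with $n$ vertices and clique number
  $\omega$, then
  $$p(G)\le\tau(\omega)\qquad\mbox{and}\qquad
  p(G)\le\tau(\lfloor\log_2 n\rfloor+1)+1.$$
\end{theorem}

\begin{proof}
  For the first bound, give distinct words to the classes of a proper
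  $\omega$-coloring and apply Proposition~\ref{prop:ternary}.

  For the second, we use the known fact \cite{BFNW02} that $V(G)$ splits
  into at most $\lfloor\log_2 n\rfloor+1$ classes, each inducing a
  disjoint union of cliques.  To see this, remove a clique that leaves
  components with at most $n/2$ vertices, split all the components
  inductively using a common set of classes, and let the clique be one
  more class.  Now give distinct words to the classes.
  Proposition~\ref{prop:ternary} handles the edges between classes, and
  the edges inside classes form one further comparability graph.
\end{proof}

In the next section we show that no fourth letter is available, even
for coverings.

\section{Profiles, trees and intervals}\label{sec:lower}

Fix an order covering $<_1,\ldots,<_t$ of a graph $G$.  We record how a
vertex is related to a set of vertices, keeping only the indices of the
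orders and the directions.

\begin{definition}
  For a vertex $v$ and a set $X\subseteq V(G)$, the {\em profile} of
  $v$ on $X$ is
  $$\pi(v,X)=\{(i,+)\mid v<_i x\mbox{ for some }x\in X\}\ \cup\
  \{(i,-)\mid x<_i v\mbox{ for some }x\in X\}.$$
\end{definition}

A profile is a subset of a fixed set of size $2t$, and it can only grow
when $X$ grows.  Call two sets of vertices {\em anticomplete} if they
are disjoint and no edge joins them.  Transitivity restricts profiles
as follows.

\begin{observation}\label{obs:anti}
  Let $X$ and $Y$ be anticomplete, and suppose that $u=v$ or $u<_i v$.
  Then we cannot have both $(i,-)\in\pi(u,X)$ and $(i,+)\in\pi(v,Y)$.
\end{observation}

Otherwise some $x\in X$ and $y\in Y$ would satisfy $x<_i y$, and would
be adjacent.

We first match the bound of Theorem~\ref{th:chordalupper} in terms of
the clique number.

\begin{theorem}\label{th:chordallower}
  If $\omega>3^t$, then some chordal graph $G$ with clique number at
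  most $\omega$ has $c(G)>t$.
\end{theorem}

\begin{proof}
  We build an infinite rooted tree in which each node $x$ carries a
  {\em bag} $B(x)$ of at most $\omega$ vertices.  The bag of the root
  is empty.  For every $B\subseteq B(x)$, the node $x$ has two children
  with bag $B$.  If $|B(x)|<\omega$, it has one more child, with bag
  $B(x)\cup\{v\}$, where $v$ is a new vertex {\em introduced} at that
  child.  Let $T$ be the graph in which two vertices are adjacent when
  some bag contains both.

  Order the vertices by the depth at which they are introduced.  The
  earlier neighbors of $v$ are then the other vertices of the bag where
  $v$ is introduced.  So every finite induced subgraph of $T$ is
  chordal, with clique number at most $\omega$.  Suppose that each of
  them has an order covering of size $t$.  Since $T$ is countable,
  K\"onig's lemma gives an order covering of $T$ of size $t$.  We will
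  deduce that $\omega\le3^t$.

  Let $V(x)$ be the set of vertices introduced strictly below the node
  $x$.  Every neighbor of a vertex of $V(x)$ lies in $V(x)\cup B(x)$.
  Starting from the root $x_0$, we choose nodes $x_1,\ldots,x_\omega$
  and vertices $u_1,\ldots,u_\omega$ with
  $B(x_a)=\{u_1,\ldots,u_a\}$.  At step $a$, a {\em candidate} is a
  pair $(x,u)$ such that $x$ is below $x_{a-1}$, $u\in V(x_{a-1})$, and
  $B(x)=\{u_1,\ldots,u_{a-1},u\}$.  Candidates exist, since
  $|B(x_{a-1})|<\omega$.  Let $(x_a,u_a)$ be a candidate that minimizes
  $|\pi(u,V(x))|$, and put $P_a=\pi(u_a,V(x_a))$.

  First, $P_a$ does not contain both $(i,+)$ and $(i,-)$ for any $i$.
  Let $y$ and $y'$ be the two children of $x_a$ with bag $B(x_a)$.
  Both $(y,u_a)$ and $(y',u_a)$ are candidates at step $a$, and the
  corresponding profiles are contained in $P_a$.  By minimality,
  $\pi(u_a,V(y))=\pi(u_a,V(y'))=P_a$.  As $V(y)$ and $V(y')$ are
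  anticomplete, the claim follows from Observation~\ref{obs:anti}.
  This leaves $3^t$ possible values for $P_a$.

  Second, the profiles $P_a$ are distinct.  Suppose that $P_a=P_b$ with
  $a<b$, and let $z$ be a child of $x_b$ with bag
  $\{u_1,\ldots,u_{a-1},u_b\}$.  Then $(z,u_b)$ is a candidate at step
  $a$, and $\pi(u_b,V(z))\subseteq P_b=P_a$.  By minimality,
  $\pi(u_b,V(z))=P_a$.  The vertices $u_a$ and $u_b$ are adjacent, so
  they are comparable in some order $<_i$; by symmetry assume that
  $u_a<_i u_b$.  Since $u_b\in V(x_a)$, we have $(i,+)\in P_a$.  Hence
  $u_b<_i v$ for some $v\in V(z)$, and $v$ is adjacent to $u_a$.  But
  $u_a$ lies in neither $V(z)$ nor $B(z)$, a contradiction.
\end{proof}

\subsection{Coloring points by profiles}\label{sec:int}

The preceding proof relies on the branching of the tree.  An interval
has only two ends, and it can have neighbors both above and below it at
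one end, provided that these neighbors meet each other.  We will show
that two intervals cannot both take advantage of this along a
sufficiently long overlap.

Fix an order covering of $G_n$ of size $t\ge1$.  For a vertex $I$ and
any integer $x$, let $L(I,x)$ be the profile of $I$ on the intervals
contained in $(-\infty,x]$, and let $R(I,x)$ be its profile on the
intervals contained in $[x,\infty)$.  As $x$ increases, $L(I,x)$ grows
and $R(I,x)$ shrinks.  For $x<x'$, the intervals contained in
$(-\infty,x]$ are anticomplete to those contained in $[x',\infty)$.

\begin{definition}
  For $x<x'$, the word $w(I,x,x')\in\{-,0,+\}^t$ has a $+$ in position
  $i$ if $L(I,x)\cup R(I,x')$ contains $(i,+)$ but not $(i,-)$, a $-$
  if it contains $(i,-)$ but not $(i,+)$, and a $0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:overlap}
  Let $I=[s,r]$, and let $J$ be a vertex with left endpoint $y$, where
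  $s<y\le r$.  Suppose that some integer $x$ satisfies
  $$R(I,y)=R(I,x+1)\qquad\mbox{and}\qquad L(J,x)=L(J,r).$$
  Then $w(I,x_1,y)\ne w(J,r,x_2)$ for all $x_1<y$ and $x_2>r$.
\end{lemma}

\begin{proof}
  The intervals $I$ and $J$ are distinct and both contain $y$, so they
  are comparable in some order $<_i$.  Reversing this order only
  exchanges $+$ and $-$ in position $i$, so assume that $I<_i J$.  Then
  $(i,+)\in R(I,y)$ and $(i,-)\in L(J,r)$.  Thus in position $i$ the
  first word has $+$ or $0$, and the second has $-$ or $0$.  If the
  words are equal, both letters are $0$, which means that
  $$(i,-)\in L(I,x_1)\cup R(I,y)\qquad\mbox{and}\qquad
  (i,+)\in L(J,r)\cup R(J,x_2).$$
  Observation~\ref{obs:anti} with $u=v=I$ excludes $(i,-)\in L(I,x_1)$,
  and with $u=v=J$ it excludes $(i,+)\in R(J,x_2)$.  Therefore
  $(i,-)\in R(I,y)=R(I,x+1)$ and $(i,+)\in L(J,r)=L(J,x)$.  This
  contradicts Observation~\ref{obs:anti} with $u=I$ and $v=J$.
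\end{proof}

We will color each point by the words of the intervals that start
there.  To meet the hypothesis of Lemma~\ref{lem:overlap} we must be
able to choose the length of the overlap, so we need points of one
color at several prescribed scales.

\begin{lemma}\label{lem:scales}
  Let $q,m,N,D$ be positive integers with $D>2qmN$, and color
  $\{1,\ldots,D^q\}$ with $N$ colors.  Then there is a point $r$ such
  that for every $0\le j<q$, the range $[r-D^{j+1},r-D^j]$ contains $m$
  points with the color of $r$ that are pairwise more than $D^j$ apart.
\end{lemma}

\begin{proof}
  Call $r$ {\em $j$-poor} if the condition fails for $j$.  Split
  $\{1,\ldots,D^q\}$ into blocks of $D^{j+1}$ consecutive integers, and
  put $d=D^j+1$.  Suppose that a block contains $j$-poor points
  $r_0<r_1<\cdots<r_{md}$ of one color.  Then the $m$ points
  $r_0,r_d,\ldots,r_{(m-1)d}$ show that $r_{md}$ is not $j$-poor, a
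  contradiction.  So each block contains at most $mdN\le2mND^j$ points
  that are $j$-poor, and there are at most $2mND^{q-1}$ such points in
  all.  Summing over $j$ gives at most $2qmND^{q-1}<D^q$ points, so
  some point is not $j$-poor for any $j$.
\end{proof}

\begin{theorem}\label{th:intervallower}
  If $G_n$ has an order covering of size $t\ge1$, then
  $\log_2 n<30\,t^2\,3^t$.
\end{theorem}

\begin{proof}
  Put $q=2t+3$, $m=2t+1$, $N=2^{(2t+1)3^t}$ and $D=N^2$.  Then
  $D>2qmN$, and
  $$\log_2 D^q=2(2t+1)(2t+3)\,3^t\le30\,t^2\,3^t.$$
  So it is enough to obtain a contradiction from $n\ge D^q$.

  Let $J$ be a vertex with left endpoint $y$.  Call
  $j\in\{0,\ldots,2t\}$ {\em steady} for $J$ if
  $L(J,y+D^j)=L(J,y+D^{j+1})$.  An increasing chain of profiles has at
  most $2t$ strict inclusions, so some $j$ is steady for $J$.  Color
  the point $y$ with the set $S(y)$ of all pairs
  $$\bigl(j,\ w(J,\,y+D^{j+1},\,x')\bigr),$$
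  where $J$ has left endpoint $y$, the index $j$ is steady for $J$, and
  $x'>y+D^{j+1}$.  There are $(2t+1)3^t$ possible pairs, hence at most
  $N$ colors.  Let $r$ be the point given by Lemma~\ref{lem:scales}.

  The largest scale in that lemma provides a point $s\le r-D^{2t+2}$
  with $S(s)=S(r)$.  Let $I=[s,r]$, and let $j$ be steady for $I$.  The
  scale $j$ provides points $y_0<\cdots<y_{2t}$ in
  $[r-D^{j+1},r-D^j]$, all with the color of $r$, such that
  $y_h+D^j+1\le y_{h+1}$ for $0\le h<2t$.  The chain
  $$R(I,y_0)\supseteq R(I,y_0+D^j+1)\supseteq R(I,y_1)\supseteq\cdots
  \supseteq R(I,y_{2t})\supseteq R(I,y_{2t}+D^j+1)$$
  has at most $2t$ strict inclusions.  Hence for one of these points
  $y$, writing $x=y+D^j$, we have
  \begin{equation}\label{eq:right}
    R(I,y)=R(I,x+1).
  \end{equation}

  Now $y-s\ge D^{2t+2}-D^{2t+1}>D^{j+1}$.  So the word
  $W=w(I,s+D^{j+1},y)$ is defined, and $(j,W)\in S(s)$.  Since
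  $S(s)=S(y)$, there are a vertex $J$ with left endpoint $y$ and an
  integer $x'>y+D^{j+1}$ such that $j$ is steady for $J$ and
  $w(J,y+D^{j+1},x')=W$.  We have $y+D^j\le r\le y+D^{j+1}$, so
  steadiness gives
  \begin{equation}\label{eq:left}
    L(J,x)=L(J,r)=L(J,y+D^{j+1}).
  \end{equation}
  In particular $w(J,r,x')=W$.  But by (\ref{eq:right}) and
  (\ref{eq:left}), Lemma~\ref{lem:overlap} applies with
  $x_1=s+D^{j+1}$ and $x_2=x'$, and it says that $w(J,r,x')\ne W$.
\end{proof}

\section{Points, lines and perfect graphs}\label{sec:perfect}

By Theorem~\ref{th:chordalupper}, chordal graphs cannot improve on the
doubly logarithmic lower bound for perfect graphs.  We turn instead to
incomparability graphs of posets, which are perfect by Dilworth's
theorem \cite{Dil50}.  The plan is to find, inside such a graph, a
digraph of large chromatic number in which the ends of every directed
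path of length two are nonadjacent.  The digraph, and the bound on its
stable sets, are due to Suk and Tomon \cite{ST21}, who used them to
construct Hasse diagrams with large chromatic number.  We repeat their
short argument.

Let $k\ge1$, and consider the $k^3$ lines $\ell(X)=aX+b$ with
$a\in\{1,\ldots,k\}$ and $b\in\{1,\ldots,k^2\}$.  Let $V$ be the set of
the $k^4$ pairs $(x,\ell)$ with $x\in\{1,\ldots,k\}$ and $\ell$ one of
these lines.  The {\em point} of $(x,\ell)$ is $(x,\ell(x))$, so at
most $2k^3$ points occur.  Whenever $x<x'$ and $\ell'$ is steeper than
$\ell$, write
$$(x,\ell)\rightarrow(x',\ell')\ \mbox{ if }\ \ell(x')=\ell'(x'),
\qquad\qquad
(x,\ell)\prec(x',\ell')\ \mbox{ if }\ \ell(x')<\ell'(x').$$

\begin{proposition}\label{prop:lines}
  The relation $\prec$ is a strict partial order, and
  $u\rightarrow v\rightarrow z$ implies $u\prec z$.  Every subset of
  $V$ with more than $3k^3$ elements contains $u$ and $v$ with
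  $u\rightarrow v$.
\end{proposition}

\begin{proof}
  Suppose that $(x,\ell)$ is related to $(x',\ell')$, and $(x',\ell')$
  to $(x'',\ell'')$, each by $\rightarrow$ or $\prec$.  Then
  $\ell(x')\le\ell'(x')$, the line $\ell'$ is steeper than $\ell$, and
  $x''>x'$.  Hence $\ell(x'')<\ell'(x'')\le\ell''(x'')$, and
  $(x,\ell)\prec(x'',\ell'')$.  This proves the first two assertions.

  Now let $U\subseteq V$.  For each line that occurs in $U$, mark the
  element of $U$ with that line and the smallest $x$.  For each point
  that occurs in $U$, mark the element of $U$ with that point and the
  steepest line.  At most $3k^3$ elements are marked.  If
  $(x',\ell)\in U$ is unmarked, then $U$ contains some $(x,\ell)$ with
  $x<x'$, and some $(x',\ell')$ with $\ell'(x')=\ell(x')$ and $\ell'$
  steeper than $\ell$.  These satisfy
  $(x,\ell)\rightarrow(x',\ell')$.
\end{proof}

\begin{theorem}\label{th:perfectlower}
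  For every $n$, some perfect graph $G$ on $n$ vertices has
  $c(G)\ge\frac18\log_2 n-2$.
\end{theorem}

\begin{proof}
  Take $k=\lfloor n^{1/4}\rfloor$, and let $H$ be the graph on $V$
  whose edges are the pairs that are incomparable under $\prec$.  Then
  $H$ is perfect, and $uv$ is an edge of $H$ whenever $u\rightarrow v$.
  Fix an order covering of $H$ of size $t$, and color each vertex $v$
  with its profile on $\{z\mid v\rightarrow z\}$.  At most $4^t$ colors
  are used.

  Suppose that $u\rightarrow v$.  Then $u$ and $v$ are comparable in
  some order $<_i$, and by symmetry we may assume that $u<_i v$.  The
  color of $u$ contains $(i,+)$.  If the color of $v$ did too, there
  would be a vertex $z$ with $v\rightarrow z$ and $u<_i v<_i z$, so $u$
  and $z$ would be adjacent.  This is impossible because $u\prec z$.
  Thus $u$ and $v$ have different colors.

  By Proposition~\ref{prop:lines}, each color class has at most $3k^3$
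  elements.  Therefore $4^t\ge k/3\ge n^{1/4}/6$, which gives
  $t\ge\frac18\log_2 n-2$.  We obtain $G$ by adding $n-k^4$ isolated
  vertices to $H$.
\end{proof}

\section{Conclusion}

The graph $G_n$ is chordal and has fewer than $n^2$ vertices.  Writing
$\lambda=\log_3\log_2 n$, Theorems~\ref{th:chordalupper}
and~\ref{th:intervallower} therefore give, as $n\to\infty$,
$$\lambda-2\log_3\lambda-O(1)\ \le\ c(G_n)\ \le\ p(G_n)\ \le\
\lambda+\tfrac12\log_3\lambda+O(1).$$
This closes the gap in Theorem~\ref{th:gmt}.  Since
$G_{\lfloor\sqrt n\rfloor}$ has at most $n$ vertices, the same bounds
hold for the maxima of $c$ and $p$ over interval graphs on $n$
vertices, and over chordal graphs on $n$ vertices.

By Theorems~\ref{th:chordalupper} and~\ref{th:chordallower}, the maxima
of $c$ and $p$ over chordal graphs with clique number at most $\omega$
lie between
$$\lceil\log_3\omega\rceil\qquad\mbox{and}\qquad
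\log_3\omega+\tfrac12\log_3\log_2\omega+O(1).$$
By Corollary~\ref{cor:perfectupper} and Theorem~\ref{th:perfectlower},
their maxima over perfect graphs on $n$ vertices are $\Theta(\log n)$.

Three finer questions remain open.  We have not determined the
second-order terms in the two displays above.  For perfect graphs on
$n$ vertices we have found the order of growth, but the coefficient of
$\log_2 n$ is only confined to the range from $\frac18$ to $\frac12$.
Finally, in terms of the clique number, the worst perfect graph needs
between $\lceil\log_3\omega\rceil$ and $\lceil\log_2\omega\rceil$
comparability graphs.  We do not know whether the third letter of
Proposition~\ref{prop:ternary} is available in every perfect graph.

\end{document}
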